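\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\def\Sp{\mathbb{S}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}
\def\Q{\mathcal{Q}}
\def\p{\partial}
\def\pb{\bar\partial}

\begin{document}
\title{Minimal surfaces in spheres with prescribed $a$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53A10; Secondary 53C42}
\keywords{Minimal surface, curvature ellipse, Hopf differentials, exceptional surface, harmonic sequence}

\begin{abstract}
Vlachos proved that a simply connected minimal surface in a sphere whose Hopf differentials are all holomorphic is determined by its metric and $a$-invariants up to a torus of deformations. We give the sharp form of this theorem for arbitrary minimal surfaces. If $t$ Hopf differentials are holomorphic and non-zero and $s$ are not holomorphic, then the deformations form at most $2^s$ tori, each of dimension exactly $t$. The bound is attained for all $t\geq1$ and $s\geq0$. For a compact surface, in any codimension, there are only finitely many deformations. We also show that every non-flat exceptional surface is superconformal or an orthogonal sum of superconformal surfaces.
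\end{abstract}
\maketitle

\section{Introduction}
A minimal two-sphere in $\Sp^n$ is determined by its metric, but a general minimal surface is not. The natural scalar data to add are the semi-axes $\kappa_r\geq\mu_r$ of the curvature ellipses, or equivalently the $a$-invariants $a_r^\pm=\kappa_r\pm\mu_r$, $1\leq r\leq m=[(n-1)/2]$.

A minimal surface is \textit{exceptional} if its Hopf differentials $\Phi_1,\dots,\Phi_m$ are all holomorphic. Extending work of Eschenburg and Tribuzy \cite{ET}, Vlachos \cite[Theorems 2 and 3]{V3} characterised the $a$-invariants of these surfaces by a system of Ricci-type conditions. He showed that on a simply connected surface each solution yields one family of immersions, with one angular parameter for each non-zero Hopf differential.

Our first aim is to remove the holomorphicity assumption. Suppose that $t$ of the Hopf differentials are holomorphic and non-zero, and that $s$ are not holomorphic. We prove that the minimal immersions of a simply connected surface with given metric and $a$-invariants form at most $2^s$ tori, each of dimension $t$ (Theorem \ref{main}). For $s=0$ this is the uniqueness theorem of \cite{V3}. The bound is optimal for all $t\geq 1$ and $s\geq0$, and the largest possible number of tori in $\Sp^n$ is exactly $2^{m-1}$ (Theorem \ref{sharp}).

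We next turn to the existence part of \cite{V3}, whose conditions are overdetermined unless the surface is superconformal. We determine all the other solutions. In even dimensional spheres there are none. In odd dimensional spheres the non-flat ones are orthogonal sums of superconformal surfaces, and their Hopf differentials are given by the Verblunsky coefficients of a finite measure on the circle (Theorem \ref{exc}). Such a splitting was known for $n$ odd under either of the conditions $\Delta\log(1-K)=4K$ \cite{V2,V3} and $\Delta\log(1-K)=6K$ \cite{TV}.

Finally, we show that every compact minimal surface is determined by its metric and $a$-invariants up to finitely many possibilities (Theorem \ref{cpt}). This is due to Ramanathan \cite{R} in $\Sp^3$ and to Vlachos \cite{V4} in $\Sp^4$ when the normal bundle is non-trivial. It was proved by Dajczer and Vlachos \cite{DV2} for superconformal surfaces in odd dimensional spheres, and by Tsouri \cite{T} for pseudoholomorphic curves in $\Sp^6$ under topological assumptions.

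Section 2 recalls the harmonic sequence and bounds its growth. In Section 3 we write the structure equations in terms of the Hopf differentials. The main results are proved in Section 4. Exceptional surfaces are treated in Section 5 and compact surfaces in Section 6.

\section{Preliminaries}
Let $f:(M,ds^2)\to\Sp^n\subset\R^{n+1}$, $n\geq3$, be a substantial minimal immersion of a connected oriented surface. Congruence means equality up to $O(n+1)$. We write $(\cdot,\cdot)$ for the complex bilinear product and put $\langle u,v\rangle=(u,\bar v)$. In a complex coordinate $z$ we have $ds^2=2h_0|dz|^2$ and
\begin{equation}\label{eig}
\p\pb f=-h_0f .
\end{equation}
Since $f$ is real analytic, an identity or a congruence that holds on a disc holds on $M$. We shrink discs without comment to avoid zeros of functions.

The \textit{harmonic sequence} of $f$ (see \cite{EW,W,BW}) consists of smooth line subbundles $L_j$ of $M\times\C^{n+1}$ with $L_j\perp L_{j+1}$. Away from isolated points, $L_j$ is spanned by a section $f_j$, where $f_0=f$ and
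\begin{equation}\label{hs}
\p f_j=f_{j+1}+(\p\log\eta_j)f_j,\qquad \pb f_j=-\gamma_{j-1}f_{j-1}.
\end{equation}
Here $\eta_j=|f_j|^2$ and $\gamma_j=\eta_{j+1}/\eta_j$. Moreover,
\begin{equation}\label{toda}
\p\pb\log\eta_j=\gamma_j-\gamma_{j-1},\qquad f_{-j}=(-1)^j\bar f_j/\eta_j .
\end{equation}
As $\eta_0=1$ and $\eta_1=h_0$, all $\eta_j$ are determined by the metric. The sequence terminates exactly when $f$ is superminimal, that is, when all Hopf differentials vanish. We exclude this case in the rest of the section.

The functions $x_j^l=\langle f_{j+l},f_j\rangle/\eta_j$ satisfy $x_j^0=1$, $x^1_j=0$ and
\begin{equation}\label{rec}
x_j^{l+1}-x_{j-1}^{l+1}=\p x_j^l-x_j^l\,\p\log\frac{\eta_{j+l}}{\eta_j},\qquad |x_j^l|^2\leq\frac{\eta_{j+l}}{\eta_j}.
\end{equation}

The next lemma may be viewed as a quantitative form of Bryant's theorem \cite{B} that $f$ cannot have constant negative curvature, since in that case $\eta_j$ would grow like $(j!)^2$.

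\begin{lemma}\label{growth}
At a point $z_0$ where no $\eta_j$, $j\geq 0$, vanishes, we have
\[
\sum_{j=0}^N\log\eta_j\leq\frac n{n+1}N^2\log N+O(N^2).
\]
\end{lemma}
\begin{proof}
Let $Av=(v,f)\p f-(v,\p f)f$. For $|\lambda|=1$ the connection $d+(\lambda-1)A\,dz+(\bar\lambda-1)\bar A\,d\bar z$ is flat, and in a parallel frame $f$ becomes a member $f^\lambda$ of its associated family. We normalise the frame at $z_0$. Then
\[
v_j(\lambda):=\p^jf^\lambda(z_0)=\big(\p+(\lambda-1)A\big)^jf\,(z_0)
\]
is a polynomial in $\lambda$ of degree at most $j$, and $v_j(0)=0$ for $j\geq1$.

Hence, for $l\geq1$, the mean over $|\lambda|=1$ of the function $x_0^l$ of $f^\lambda$ vanishes. This holds at every point near $z_0$, so by \eqref{rec} the means of all $x_j^l$, $l\geq1$, vanish. Thus the $f_j^\lambda(z_0)$ are orthogonal in $L^2(\Sp^1,\C^{n+1})$, and $\eta_0\cdots\eta_N$ is the Gram determinant of $v_0,\dots,v_N$ in that space.

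Complexify $A$ and $f$, freeze $\bar z=\bar z_0$, and solve $\p\Psi=(\lambda-1)\Psi A$ with $\Psi(z_0)=I$. Then $v_j=\p^j(\Psi f)(z_0)$, and $|\Psi f|\leq Ce^{C|\lambda|}$ on a fixed disc for all $\lambda\in\C$. By Cauchy's estimates, the coefficient of $\lambda^l$ in $v_j$ is bounded by $C_1^{j+l+1}j!/l!$.

The matrix of coefficients of $v_0,\dots,v_N$ has $n+1$ columns for each $l\leq N$. So each of its $e^{O(N)}$ maximal minors is bounded by
\[
e^{O(N^2)}\prod_{j=0}^N\frac{j!}{[j/(n+1)]!}.
\]
The Cauchy--Binet and Stirling formulas complete the proof.
\end{proof}

\section{Hopf differentials and the structure equations}
On an open dense subset of $M$ we have
\[
\R^{n+1}=\R f\oplus N^0\oplus\dots\oplus N^m,
\]
where $N^0$ is the tangent plane and $N^r$ is the $r$-th normal space (cf. \cite{Ch,V3}). The space $N^r$ is a plane for $r\leq m_0:=[n/2]-1$, and $N^m$ is a line if $n$ is odd. Let $\xi_r$ be the component of $\p^{r+1}f$ in $N^r\otimes\C$, and put
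\[
h_r=|\xi_r|^2,\quad p_r=(\xi_r,\xi_r),\quad k_r=\sqrt{h_r^2-|p_r|^2},\quad \alpha_r=p_r/h_r .
\]
The \textit{Hopf differentials} are $\Phi_r=p_rdz^{2r+2}$, and
\[
8h_r=(2h_0)^{r+1}\big((a_r^+)^2+(a_r^-)^2\big),\qquad 4|p_r|=(2h_0)^{r+1}a_r^+a_r^- .
\]
Prescribing the metric and the $a$-invariants therefore amounts to prescribing all $h_r$ and $|p_r|$. We have
\begin{equation}\label{sign}
p_0=0,\qquad h_r>|p_r|\ \ (r\leq m_0),\qquad h_m=|p_m|>0\ \ (n\text{ odd}).
\end{equation}
We set $\xi_{m+1}=0$ and $h_{m+1}=0$.

The following existence statement needs no holomorphicity. Its uniqueness part is due to Vlachos \cite{V1}.

\begin{proposition}\label{str}
There are functions $b_0=0,b_1,\dots,b_{m_0}$ such that
\begin{align}
\pb p_r&=-2h_rb_{r-1},&&1\leq r\leq m,\label{S1}\\
\p(p_r/k_r^2)&=2h_rb_r/k_r^2,&&0\leq r\leq m_0,\label{S2}\\
\p\pb\log(k_0\cdots k_r)&=h_rh_{r+1}/k_r^2-|b_r|^2-h_0,&&0\leq r\leq m_0.\label{S3}
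\end{align}
Conversely, every smooth solution of \eqref{sign}--\eqref{S3} on a disc comes from a substantial minimal surface in $\Sp^n$, unique up to congruence.
\end{proposition}
\begin{proof}
Put $b_{-1}=0$, $\xi_{-1}^*=f$ and $\xi_r^*=(h_r\bar\xi_r-\bar p_r\xi_r)/k_r^2$, so that $(\xi_r^*,\xi_r)=1$ and $(\xi_r^*,\bar\xi_r)=0$. We claim that
\begin{equation}\label{fr}
\begin{aligned}
\p\xi_r&=\xi_{r+1}+A_r\xi_r+b_r\bar\xi_r-p_r\xi^*_{r-1},\\
\pb\xi_r&=-b_{r-1}\bar\xi_r-h_r\bar\xi^*_{r-1},
\end{aligned}
\end{equation}
where the first line defines $A_r$ and $b_r$. If $N^m$ is a line, we take $b_m=0$ and $A_m=\frac12\p\log p_m$.

The components in $N^{r+1}$ follow from \eqref{eig}, and those in $N^{r-1}$ from orthogonality. The $N^{r+1}$-component of $\pb\p\xi_r=\p\pb\xi_r$ then gives, by induction, the term $-b_r\bar\xi_{r+1}$ in $\pb\xi_{r+1}$. This proves the claim.

Differentiating $p_r$ and $h_r$, we get \eqref{S1} and, for $r\leq m_0$,
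\begin{equation}\label{met}
\p p_r=2A_rp_r+2h_rb_r,\qquad \p h_r=A_rh_r+b_r\bar p_r-\bar b_{r-1}p_r .
\end{equation}
Given \eqref{S1}, these two equations are equivalent to $A_r=\p\log k_r$ together with \eqref{S2}. Put $\Gamma_0=h_0$ and $\Gamma_{r+1}=h_rh_{r+1}/k_r^2$. The coefficient of $\xi_r$ in $\pb\p\xi_r=\p\pb\xi_r$ gives
\begin{equation}\label{S4}
\p\pb\log k_r=\Gamma_{r+1}-\Gamma_r-|b_r|^2+|b_{r-1}|^2,\qquad 0\leq r\leq m_0,
\end{equation}
and this system is equivalent to \eqref{S3}.

Conversely, given a solution, \eqref{fr} and $\p f=\xi_0$ define a metric connection on an abstract bundle $\R f\oplus N^0\oplus\dots\oplus N^m$. By the form of \eqref{fr}, its curvature has no component from one summand to a later one. Being skew, the curvature is block diagonal. On each plane $N^r$ it is thus a multiple of the rotation $\xi_r\mapsto i(h_r\xi_r-p_r\bar\xi_r)/k_r$, and \eqref{S4} says that this multiple is zero. In a parallel orthonormal frame, the section $f$ is the required surface.
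\end{proof}

By \eqref{S3}, \textit{the metric and the $a$-invariants determine every $|b_r|$}. By \eqref{S1}, they therefore determine which Hopf differentials are holomorphic. From \eqref{met} we also obtain
\begin{equation}\label{tri}
b_r\bar\alpha_r-\bar b_{r-1}\alpha_r=-\tfrac12\,\p\log(1-|\alpha_r|^2),\qquad r\leq m_0 .
\end{equation}

\section{Minimal surfaces with the same $a$-invariants}
Let $\M(f)$ be the set of congruence classes of isometric minimal immersions of $(M,ds^2)$ into $\Sp^n$ with the same $a$-invariants as $f$. Let $I$ be the set of those $r$ for which $\Phi_r$ is holomorphic and non-zero, and put $t=\#I$. Let $s$ be the number of non-holomorphic Hopf differentials. The first non-zero Hopf differential is holomorphic. Hence $s\leq m-1$, and $t=0$ implies $s=0$.

\begin{theorem}\label{main}
Let $f:(M,ds^2)\to\Sp^n$ be a simply connected substantial minimal surface. Then the torus $(\R/2\pi\mathbb Z)^t$ acts freely on $\M(f)$, the element $(\theta_r)_{r\in I}$ multiplying each $\Phi_j$ by $\exp\big(i\sum_{r\leq j}\theta_r\big)$. This action has at most $2^s$ orbits.
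\end{theorem}

\begin{theorem}\label{sharp}
For every $n\geq3$ there is a minimal disc in $\Sp^n$ for which $\M(f)$ consists of exactly $2^{m-1}$ circles. For all $t\geq1$ and $s\geq0$ there is a minimal disc with these values of $t$ and $s$ for which $\M(f)$ consists of exactly $2^s$ tori.
\end{theorem}

The heart of the proof is that a non-holomorphic $\Phi_r$ can take at most two values once $\Phi_1,\dots,\Phi_{r-1}$ are fixed. As in the classical Bonnet problem (cf. \cite{LT}), the differences of these values are holomorphic. Three values would lead to the following functions on the upper half plane $y=\operatorname{Im}z>0$:
\[
u_\tau=\frac1y-\frac{2i}{z-\tau},\qquad \beta_\tau=\log\frac{y}{|z-\tau|^2},\qquad\tau\in\R,
\]
together with $u_\infty=1/y$ and $\beta_\infty=\log y$. They satisfy
\begin{equation}\label{u}
|u_\tau|=\frac1y,\qquad \pb u_\tau=-\frac i{2y^2},\qquad \pb\beta_\tau=\frac i2\bar u_\tau=-\pb\log u_\tau .
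\end{equation}

\begin{lemma}\label{pair}
Let $j\geq1$ be an integer, $\kappa\neq0$ a real constant and $\tau_1\neq\tau_2$. Suppose that real analytic functions $Q>0$ and $v_1,v_2$, with $|v_\nu|=1$, satisfy on a disc
\begin{equation}\label{pe}
\pb\log(Qv_\nu)=(2j+1-\kappa\bar v_\nu)\,\pb\beta_{\tau_\nu}
\end{equation}
for $\nu=1,2$. Then $v_1v_2=1$.
\end{lemma}
\begin{proof}
The $\beta_\tau$ are Busemann functions, so after a M\"obius transformation we may take $\tau_1=0$ and $\tau_2=\infty$. In this proof $x+iy$ denotes the coordinate $-2ij\log z$. Then $\beta_{\tau_\nu}=\log\sin(x/2j)\pm y/2j$, with the upper sign for $\nu=1$. Write
\[
v_\nu=e^{-i\chi\pm i(\mu+x/2j)},\qquad\delta=x-\mu,\qquad\lambda=-\frac{\kappa}{2j\sin(x/2j)}.
\]
The difference and the sum of the equations \eqref{pe} are
\begin{equation}\label{pe2}
2\pb\delta=\lambda e^{i\chi}\sin\mu,\qquad 2\pb(\psi-i\chi)=\lambda e^{i\chi}\cos\mu,
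\end{equation}
with $\psi$ real. Put $C=\cos\chi$ and $S=\sin\chi$. We must show that $S=0$.

Assume that $S\neq0$. The first equation excludes $\sin\mu\equiv0$, so $\delta_y\neq0$ and $(x,\delta)$ are coordinates. A prime will denote the $x$-derivative at fixed $\delta$, so that $\mu'=1$. Put $\epsilon=1/(4j^2)$ and
\[
\ell=\frac{\lambda'}\lambda,\quad T=\cot\mu,\quad\rho=\frac1{\lambda\sin\mu},\quad G=\frac{2\lambda}{\sin\mu},\quad U=-\frac{\rho''}\rho .
\]
Then
\begin{gather*}
\ell'=\ell^2+\epsilon=\lambda^2/\kappa^2,\qquad T'=-1-T^2,\\
\rho'=-(\ell+T)\rho,\qquad U=\epsilon-1-2T^2-2\ell T .
\end{gather*}

The orthonormal fields $e_1=C\p_x+S\p_y$ and $e_2=-S\p_x+C\p_y$ act by $e_1F=CF'+F_\delta/\rho$ and $e_2F=-SF'$. Thus $e_2\chi=C'$. The integrability condition of the first equation in \eqref{pe2} is $e_1\chi=S\rho'/\rho$. It follows that
\[
\chi_{xx}+\chi_{yy}=e_1e_1\chi+e_2e_2\chi=-S(C''+UC+G/2).
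\]
Eliminating $\psi$ from the second equation gives $\chi_{xx}+\chi_{yy}=\delta_y/\sin^2\mu=SG/2$. Therefore
\begin{equation}\label{C}
C_\delta=-\rho CC'-\rho'(1-C^2),\qquad C''+UC+G=0 .
\end{equation}

Differentiating the first of these equations twice and using the second, we find
\[
C_\delta''+UC_\delta=\rho(3GC'+G'C+U').
\]
By the second equation, the left side also equals $-U_\delta C-G_\delta$. Now $G'=(\ell-T)G$, $U_\delta=-\rho G(2T+\ell)$ and $G_\delta=2\rho\lambda^2T$. Hence
\[
3G(C'-TC)=-U'-2\lambda^2T .
\]
With $Z=\rho C-\rho^2/3$ and $c=(1-\kappa^{-2})/3$, this reads
\begin{equation}\label{Z}
Z'+\ell Z=-cT .
\end{equation}
Substituting $C=Z/\rho+\rho/3$ in the second equation of \eqref{C} and using \eqref{Z}, we obtain
\[
VZ=2+c+(2-c)T^2-c\,\ell T,\qquad V:=2-\epsilon+2T^2+2\ell T .
\]

So $Z$ is a rational function of the independent variables $\ell$ and $T$. The polynomial $V$ is irreducible and does not divide the right side, so $Z$ has a simple pole along $V=0$. Nor does $V$ divide $V'=(\ell-2T)V-(4-\epsilon)\ell$. Hence $Z'$ has a double pole along $V=0$, which contradicts \eqref{Z}.
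\end{proof}

\begin{proposition}\label{key}
If $\Phi_r$ is not holomorphic, then no three members of $\M(f)$ have the same $\Phi_1,\dots,\Phi_{r-1}$ and pairwise distinct $\Phi_r$.
\end{proposition}
\begin{proof}
Suppose that there are three, labelled by $\nu=1,2,3$. By \eqref{S2} they have the same $b_{r-1}$, so $q_\nu=p_r^{(3)}-p_r^{(\nu)}$ is holomorphic for $\nu=1,2$. The $p_r^{(\nu)}$ are distinct and have equal modulus. Hence $0,q_1,q_2$ are not collinear, and $p_r^{(3)}$ is their circumcentre.

If $q_1/q_2$ were constant, then $p_r^{(3)}$ would be holomorphic. So we may use $z=q_2/(q_2-q_1)$ as coordinate, and after relabelling we have $y>0$. With $\phi=zq_1/2i$ we get $q_1=2i\phi/z$ and $q_2=2i\phi/(z-1)$. By \eqref{u} the circumcentre is $\phi/y$. Thus
\[
p_r^{(\nu)}=\phi\,u_{\tau_\nu},\qquad(\tau_1,\tau_2,\tau_3)=(0,1,\infty).
\]

\textit{(i) $N^r$ is a plane.} We begin with an observation. If $l\leq m$ and the three functions $\bar b_{l-1}\alpha_l$ are pairwise distinct, then $|\alpha_l|$ is constant. This is trivial if $N^l$ is a line. Otherwise their values lie on a circle about $0$ and, by \eqref{tri}, on a circle about $\frac12\p\log(1-|\alpha_l|^2)$, so the two centres coincide.

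In particular, $c=|\alpha_r|\in(0,1)$ is constant, and \eqref{S1} gives $b_{r-1}=ic\phi/(4y|\phi|)$. We claim that for \textit{every} $j\geq0$ we have $r+j\leq m_0$ and
\begin{equation}\label{ind}
p^{(\nu)}_{r+j}=c_j\phi\,u_{\tau_\nu}^{2j+1},\quad|\alpha_{r+j}|=\frac c{2j+1},\quad b^{(\nu)}_{r+j}=\pm\frac{ic\,\phi}{4y|\phi|}(yu_{\tau_\nu})^{2j+2},
\end{equation}
where the real constant $c_j\neq0$ and the sign do not depend on $\nu$. Since $m_0$ is finite, this will be a contradiction.

For $j=0$ the claim follows from \eqref{tri}. Assume it up to $j-1$. Then $|b_{r+j-1}|=|b_{r+j-2}|$, and $k_{r+j-1}$ is a constant multiple of $|\phi|y^{1-2j}$. By \eqref{S4},
\[
\Gamma_{r+j}=\Gamma_{r+j-1}+\frac{2j-1}{4y^2}>0,
\]
so $r+j\leq m$. By \eqref{S1} we have $p_{r+j}\neq0$. Write $p^{(\nu)}_{r+j}=\phi\,u_{\tau_\nu}^{2j+1}Qv_\nu$ with $Q>0$ and $|v_\nu|=1$. Then \eqref{S1} becomes \eqref{pe}, with $\kappa=\pm c/|\alpha_{r+j}|$.

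Suppose that two of the functions
\[
\bar b_{r+j-1}\alpha_{r+j}=-\tfrac12|\alpha_{r+j}|^2\,\p\log\bar p_{r+j}
\]
coincide. The quotient of the corresponding $p_{r+j}$ is then holomorphic and unimodular, hence constant. So is the quotient of the corresponding $b_{r+j-1}$, contrary to \eqref{ind}. The observation now shows that $\kappa$ is constant.

Lemma \ref{pair} gives $v_1v_2=v_1v_3=v_2v_3=1$, so $v_1=v_2=v_3=\pm1$. The functions $\pb\beta_{\tau_\nu}$ are distinct, so \eqref{pe} forces $|\kappa|=2j+1$ and $Q$ to be constant. Thus $|\alpha_{r+j}|=c/(2j+1)<1$, whence $r+j\leq m_0$. Finally, \eqref{tri} gives the formula for $b_{r+j}$.

\textit{(ii) $N^r$ is a line.} Here $r=m$. By \eqref{u}, equations \eqref{sign}--\eqref{S3} remain valid when $p_m$ is replaced by $\phi u_\tau$, for any $\tau\in\R$. We obtain pairwise non-congruent isometric minimal surfaces $f^\tau$ on a fixed disc. We shall see that they violate Lemma \ref{growth}.

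Put $\varpi=1/(z-\tau)$, so that $\p\varpi=-\varpi^2$. We consider polynomials in $\varpi$ whose coefficients are functions independent of $\tau$. Both $p_m$ and $\p\log p_m=\p\log(\phi/y)-\varpi$ have degree one. By \eqref{fr}, $\p$ acts on the frame
\[
f^\tau,\ \xi_0,\ \bar\xi_0,\ \dots,\ \xi_{m-1},\ \bar\xi_{m-1},\ \xi_m
\]
by a matrix of degree one. So the function $x_0^l$ of $f^\tau$ is a polynomial of degree at most $l$. By \eqref{rec}, the same holds for all $x_j^l$, $j\geq0$.

Let $d_l\in[0,l]$ be the largest of these degrees, and let $c_j^l$ be the coefficient of $\varpi^{d_l}$ in $x_j^l$. Some $d_l$ is positive, since the $f^\tau$ are not congruent. By \eqref{rec}, $d_l>0$ implies $d_{l+1}\geq d_l+1$. Moreover, whenever $d_{l+1}>0$,
\[
c_j^{l+1}-c_{j-1}^{l+1}=
\begin{cases}-d_l\,c_j^l&\text{if }d_{l+1}=d_l+1,\\ 0&\text{if }d_{l+1}>d_l+1.\end{cases}
\]
Hence $c^l_j$ is a non-zero polynomial in $j$ as soon as $d_l>0$. Since $d_l\leq l$, there is an $l_0$ with $d_{l_0}>0$ such that the first case occurs for all $l\geq l_0$. For these $l$, the polynomial $c_j^l$ has degree at least $l-l_0$ in $j$, and its leading coefficient is a non-zero constant multiple of that of $c_j^{l_0}$.

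Fix a point at which neither this coefficient nor any $\eta_j$ vanishes. Interpolation at $l+1$ values of $\tau$ and the inequality in \eqref{rec} give
\[
\eta_{j+l}/\eta_j\geq C_l\,j^{2(l-l_0)}
\]
for large $j$, with $C_l>0$. As $l$ is arbitrary, $\log\eta_j\geq(2-o(1))j\log j$. Then $\sum_{j=0}^N\log\eta_j\geq(1-o(1))N^2\log N$, contrary to Lemma \ref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textit{(i) The action.} Let $r\in I$, so that $b_{r-1}=0$, and let $|\lambda|=1$. Multiplying $p_j$ and $b_j$ by $\lambda^2$ for all $j\geq r$ preserves \eqref{sign}--\eqref{S3}. (For a related construction at a circular ellipse, see \cite{DV1}.) We have to show that the resulting local surface $\tilde f$ extends to $M$.

The bundle $E=\R f\oplus N^0\oplus\dots\oplus N^{r-1}$ is given by a real analytic multivector. Dividing it locally by the greatest common divisor of its components, we extend $E$ analytically to the complement $M'$ of a discrete set. Write $d=\nabla+\mathcal A'+\mathcal A''$, where $\nabla$ preserves $E$ and $E^\perp$, and $\mathcal A',\mathcal A''$ are the off-diagonal parts of types $(1,0)$ and $(0,1)$.

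Consider $\nabla+\lambda\mathcal A'+\bar\lambda\mathcal A''$. In the frame given by $\xi_j$ for $j<r$ and $\lambda\xi_j$ for $j\geq r$, this is the connection \eqref{fr} of the new data. By continuity it is flat on $M'$. So $\tilde f$ extends to $M'$ as a multivalued map with orthogonal monodromy.

Let $z=0$ be a puncture, with monodromy $P$. Choose smooth unit sections $e_j=c_jf_j$ of $L_j$ near it. The unit vectors $c_j\tilde f_j$ satisfy the same first order equations as the $e_j$, and these equations have smooth coefficients. Hence every partial derivative of $\tilde f$ is bounded near $0$.

Integration over circles shows that $(P-I)\tilde f$ and all its derivatives are $O(|z|)$. Radial integration then shows that $(P-I)\tilde f$ vanishes to infinite order. The component $\tilde f^0$ of $\tilde f$ in $\ker(P-I)$ is a bounded single-valued solution of \eqref{eig}, so it is analytic at $0$. The analytic function $1-|\tilde f^0|^2$ vanishes to infinite order, whence $\tilde f=\tilde f^0$. Thus $\tilde f$ extends across each puncture. As $M$ is simply connected, it extends to $M$.

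This applies to every member of $\M(f)$, and defines the action by the uniqueness in Proposition \ref{str}. The action is free because $\Phi_r\neq0$ for $r\in I$.

\textit{(ii) The orbits.} Let $n_r$ be the number of orbits of the tuples $(\Phi_1,\dots,\Phi_r)$ that occur in $\M(f)$, with $n_0=1$. If $\Phi_r=0$, then $n_r=n_{r-1}$. If $r\in I$, then $\Phi_r$ is determined by its modulus up to a constant phase. This phase is absorbed by $\theta_r$, so again $n_r=n_{r-1}$. In the remaining $s$ cases, Proposition \ref{key} gives $n_r\leq2n_{r-1}$. By Proposition \ref{str}, the number of orbits in $\M(f)$ is $n_m\leq2^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For $m=1$ any surface that is not superminimal will do, so let $m\geq2$. We look for solutions that depend only on a function $w=w(z+\bar z)$ with
\[
w'^2=R(w),\qquad w(0)=w_0>0,
\]
where $R$ is a cubic with $R(w_0)>0$. A dot denotes $d/dw$. For real polynomials $\sigma,\tau$ in $w$ of degree at most two, put
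\begin{gather*}
W(\sigma,\tau)=\sigma\dot\tau-\dot\sigma\tau,\qquad[\sigma,\tau]=\dot\sigma\dot\tau-\sigma\ddot\tau-\ddot\sigma\tau,\\
\Q(\sigma)=w\sigma^2+\tfrac14\dot\sigma(\sigma\dot R-\dot\sigma R).
\end{gather*}
Then $[\sigma,\tau]$ is a constant, $[\sigma,\sigma]$ is the discriminant of $\sigma$, and $W=W(\sigma,\tau)$ satisfies
\begin{equation}\label{W}
\begin{aligned}
W^2&=[\tau,\tau]\sigma^2-2[\sigma,\tau]\sigma\tau+[\sigma,\sigma]\tau^2,\\
[W,W]&=[\sigma,\tau]^2-[\sigma,\sigma][\tau,\tau].
\end{aligned}
\end{equation}

We shall find such polynomials $\sigma_{-1}=1,\sigma_0=w^2,\sigma_1,\dots,\sigma_m$ with the following properties, where $W_r=W(\sigma_{r-1},\sigma_r)$.
\begin{itemize}
\item[(a)] $[\sigma_0,\sigma_1]<0$, and for $r\geq1$ we have $\sigma_r(w_0)>0$ and $[\sigma_r,\sigma_r]>0$.
\item[(b)] For $0\leq r<m$, $\Q(\sigma_r)$ is positive at $w_0$ and is a constant multiple of $W_rW_{r+1}$.
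\item[(c)] If $n$ is odd, then $[W_r,W_r]<0$ for $r\geq2$. If $n$ is even, then $[\sigma_{r-1},\sigma_r]<0$ for $r\geq2$, and $\Q(\sigma_m)=0$.
\end{itemize}

Granting this, choose complex numbers $\omega_r$ with $|\omega_r|^2=[\sigma_r,\sigma_r]$, so that $\omega_{-1}=\omega_0=0$, and put
\[
\epsilon_r=-2[\sigma_{r-1},\sigma_r]-2\operatorname{Re}(\omega_{r-1}\bar\omega_r).
\]
By (a), (c) and \eqref{W}, we can arrange that $\epsilon_r>0$ for $r\leq m_0$, that $\epsilon_m=0$ if $n$ is odd, and that $\operatorname{Im}(\omega_{r-1}\bar\omega_r)\neq0$ for $2\leq r\leq m$. With real constants $c_r\neq0$ and $c_0=1/2$, define
\[
h_r=\frac{c_rW_r}{\sigma_{r-1}},\qquad p_r=-c_r\Big(\omega_r+\omega_{r-1}\frac{\sigma_r}{\sigma_{r-1}}\Big),\qquad b_r=\frac{\omega_rw'}{2\sigma_r}.
\]
Then \eqref{W} gives $k_r^2=c_r^2\epsilon_r\sigma_r/\sigma_{r-1}$, and \eqref{S1} and \eqref{S2} follow by differentiation. Equation \eqref{S3} becomes
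\[
h_rh_{r+1}/k_r^2=\Q(\sigma_r)/\sigma_r^2 .
\]
For $r<m$ this determines $c_{r+1}$ by (b), and makes $h_{r+1}$ positive near $w_0$. For $r=m=m_0$ it holds by (c).

Proposition \ref{str} now provides a minimal disc in $\Sp^n$, with $t=1$ and $s=m-1$. Its metric and $a$-invariants do not depend on the signs of the $m-1$ numbers $\operatorname{Im}(\omega_{r-1}\bar\omega_r)$. These signs can be chosen freely, and they are preserved by the circle action. So there are $2^{m-1}$ orbits. It remains to exhibit the polynomials.

\textit{(i) $n$ is odd.} Take $R=-2w^3+4w^2-1$ and $w_0=1$. Put
\[
H_x=xw^2+x(x-4)w+1,\qquad\sigma_{x,y}=xyw^2-2w+4-x-y .
\]
Expansion gives $\Q(w^2)=w^2$ and
\[
\Q(1-xw^2)=wH_x,\quad\Q(\sigma_{x,y})=H_xH_y,\quad W(\sigma_{x,y},1-xw^2)=2H_x .
\]
Choose distinct $x_2,\dots,x_{m+1}\in(0,1/4)$. Let $\sigma_1=1-x_2w^2$, and let $\sigma_r=\sigma_{x_r,x_{r+1}}$ for $r\geq2$. Then $W_0=-W_1=2w$. For $r\geq2$, $W_r$ is a non-zero multiple of $H_{x_r}$, which has negative discriminant. Properties (a)--(c) follow.

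\textit{(ii) $n$ is even.} Take $A=w^2-1$, $B=4-2w$, $R=AB$ and $w_0=3/2$. Then $\Q(A)=\Q(B)=0$, $[A,A]=[B,B]=4$ and $[A,B]=-8$. For $\sigma=1+xA+yB$ and $J=A+wB$, expansion gives
\begin{gather*}
\Q(\sigma)=(1+xJ)(w+yJ),\\
W(\sigma,A)=2(w+yJ),\qquad W(\sigma,B)=-2(1+xJ).
\end{gather*}
Let $D_r=A$ for even $r$ and $D_r=B$ for odd $r$, so that $\sigma_0=\sigma_{-1}+D_0$. Put $\sigma_r=\sigma_{r-1}+x_rD_r$ for $1\leq r<m$, and $\sigma_m=D_m$. Property (b) holds for all positive $x_r$, and $[\sigma_0,\sigma_1]=-8x_1$. If $x_1,x_2,\dots$ are successively chosen large enough, then $\sigma_r/x_r$ is close to $D_r$, and (a) and (c) hold as well.

\textit{(iii) Arbitrary $t$.} Let $w$ be as in (i), so that $\p\pb\log w=w^{-2}-w$. Given a solution with $h_0=w$ and a constant $0<c<1$, define new data by
\[
(\tilde h_0,\tilde h_1,\tilde h_2)=(w,1/w,1),\quad(\tilde p_0,\tilde p_1,\tilde p_2)=(0,0,c),\quad\tilde b_0=\tilde b_1=\tilde b_2=0,
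\]
\[
\tilde h_{r+3}=(1-c^2)h_r,\qquad\tilde p_{r+3}=(1-c^2)p_r,\qquad\tilde b_{r+3}=b_r .
\]
They solve \eqref{sign}--\eqref{S3} for $\Sp^{n+6}$. This step raises $t$ by one, preserves $s$, and keeps distinct orbits distinct. For $s\geq1$ we iterate it on the examples of (i). For $s=0$ we start from the solution $h=(w,1/w,1)$, $p=(0,0,1)$ in $\Sp^5$.
\end{proof}

\section{Exceptional surfaces}
A minimal surface is \textit{superconformal} if $\Phi_r=0$ for all $r<m$. Flat minimal surfaces were classified in \cite{K,B}, so we concentrate on non-flat ones.

We need some facts on orthogonal polynomials \cite[Chapters 1 and 2]{S}. Let $\varsigma$ be a probability measure on the unit circle supported on exactly $k$ points, and let $\pi_0,\dots,\pi_{k-1}$ be its monic orthogonal polynomials. Its \textit{Verblunsky coefficients} $v_0,\dots,v_{k-1}$ satisfy
\begin{equation}\label{ver}
\int\zeta\,\pi_j\,d\varsigma=\bar v_j\|\pi_j\|^2,\qquad\|\pi_j\|^2=\prod_{l<j}(1-|v_l|^2).
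\end{equation}
By Verblunsky's theorem, they give a bijection from the set of such measures onto the set of sequences with $|v_0|,\dots,|v_{k-2}|<1=|v_{k-1}|$.

\begin{theorem}\label{exc}
Let $f:(M,ds^2)\to\Sp^n$ be a substantial exceptional surface. If $n$ is even, then $f$ is superconformal. If $n$ is odd and $f$ is not flat, then $n+1=2dk$ and $f$ is congruent to
\begin{equation}\label{sum}
F=\sqrt{w_1}\,g^1\oplus\dots\oplus\sqrt{w_k}\,g^k,\qquad w_\nu>0,\quad\sum w_\nu=1,
\end{equation}
where the $g^\nu:(M,ds^2)\to\Sp^{2d-1}$ are pairwise non-congruent substantial superconformal surfaces.

Conversely, every such sum is substantial and exceptional. The last Hopf differentials of the $g^\nu$ are $(-1)^d\zeta_\nu\Psi$, with distinct unimodular constants $\zeta_\nu$. The Hopf differentials of $F$ vanish, except possibly for
\[
\Phi_{jd-1}=(-1)^{jd}\,\bar v_{j-1}\prod_{l<j-1}(1-|v_l|^2)\,\Psi^j,\qquad1\leq j\leq k,
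\]
where the $v_j$ are the Verblunsky coefficients of $\varsigma=\sum w_\nu\delta_{\zeta_\nu}$.
\end{theorem}

For a surface that is not superminimal, let $\Sigma$ be the set of $j\in\mathbb Z$ for which $\log\eta_j$ is harmonic. If $j\in\Sigma$, then \eqref{toda} gives $\gamma_{j+l}=\gamma_{j-1-l}$ for all $l$. So $\Sigma$ contains $0$ and is symmetric about each of its points. It is therefore $\{0\}$ or $d\mathbb Z$, and $d=1$ means that the metric is flat. When $\Sigma=d\mathbb Z$, we choose a local coordinate in which $\eta_d=1$. Then $\eta_{j+2d}=\eta_j$ for all $j$.

\begin{lemma}\label{odd}
If a substantial minimal surface in $\Sp^n$ has $\Sigma=d\mathbb Z$ with $d\geq 1$, then $n$ is odd.
\end{lemma}
\begin{proof}
Put $N=2d$. By \eqref{rec}, $x_j^l$ is bounded in $j$. A bounded sequence with $N$-periodic differences is $N$-periodic, so by induction on $l$ all $x_j^l$ are $N$-periodic in $j$. At a fixed point $z_0$ there is thus a unitary map $U$ of $\C^{n+1}$ with $Uf_j=f_{j+N}$. We show that each eigenspace of $U$ has even dimension.

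Let $X$ be the $\mathbb Z\times\mathbb Z$ matrix with entries $X_{j+l,j}=x_j^l$ for $l\geq0$, and zero for $l<0$. From \eqref{hs}, \eqref{toda} and $x_j^0=1$ we get
\begin{equation}\label{lax}
\p X=LX-XL,\quad\pb X=L'X-XL',\quad X_{-b,-a}=(-1)^{a-b}X_{ab}.
\end{equation}
Here the non-zero entries of $L$ and $L'$ are $L_{jj}=\p\log\eta_j$, $L_{j,j+1}=1$ and $L'_{j+1,j}=-\gamma_j$.

The ring of $N$-periodic matrices $Y$ that vanish above some diagonal is identified with the ring of $N\times N$ matrices over $\C((\mu))$ by
\[
Y\mapsto\Big(\sum_lY_{a+lN,b}\,\mu^l\Big)_{0\leq a,b<N}.
\]
By \eqref{lax}, the characteristic polynomial $\chi$ of $X$ does not depend on the point. Hence the algebra $\mathcal F$ generated by $X$ over $\C((\mu))$ has finite dimension $e$. All its elements satisfy \eqref{lax}.

For $0\neq Y\in\mathcal F$, let $o(Y)$ be the least $l$ such that some $Y_{j+l,j}\not\equiv0$. By the first equation in \eqref{lax}, the entries of that diagonal do not depend on $j$. So $o$ is additive on products, and by the third equation it takes even values. In particular, $\mathcal F$ is a field. By Puiseux's theorem it contains an $e$-th root of $\mu$. Since $o(\mu)=N$, the number $N/e$ is even. As $\chi$ is the $(N/e)$-th power of the minimal polynomial of $X$, it is a square.

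At $z_0$, up to a constant matrix, $X$ has the entries $\langle(1-\mu U)^{-1}f_a,f_b\rangle/\eta_b$. So the monic polynomial $\chi$ has coefficients in $\C(\mu)$, and is a square over that field too.

Let $\Pi$ be the projection onto the eigenspace $V$ of $U$ with eigenvalue $\zeta$. At $\mu=\bar\zeta$ the matrix $X$ has a simple pole, with residue proportional to $(\langle\Pi f_a,\Pi f_b\rangle/\eta_b)$. This residue is diagonalisable. It has rank $\dim V$, because $\Pi f_0,\dots,\Pi f_{N-1}$ span $V$. For a generic value of its argument, $\chi$ therefore has a pole of order exactly $\dim V$ at $\bar\zeta$. Hence $\dim V$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
We first treat the sums. For a substantial superconformal surface $g$ in $\Sp^{2d-1}$, equation \eqref{fr} gives $g_j=\xi_{j-1}$ for $1\leq j\leq d$. So $g_{1-d},\dots,g_d$ are orthogonal and $|p_{d-1}|=\eta_d$. In a coordinate with $\eta_d=1$ we have $p_{d-1}=(-1)^d\zeta$, where the unimodular constant $\zeta$ determines $g$. Then $g_d=\zeta g_{-d}$, and so $g_{j+2d}=\zeta g_j$ for all $j$.

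For the sum \eqref{sum} it follows that $\langle F_a,F_b\rangle=0$ unless $2d$ divides $a-b$, and that
\[
\langle F_{a+2dl},F_a\rangle=\eta_a\int\zeta^l\,d\varsigma .
\]
This Gram matrix has rank $2dk$, so $F$ is substantial.

The vector $\xi_r$ of $F$ is the component of $F_{r+1}$ orthogonal to $F_{-r},\dots,F_r$, and $p_r=(-1)^{r+1}\eta_{r+1}\langle\xi_r,F_{-r-1}\rangle$. This vanishes unless $r+1=jd$ for some $j$. In that case we identify $F_{-jd+2dl}$ with $\zeta^l\in L^2(\varsigma)$. Then $\xi_r$ corresponds to $\zeta\pi_{j-1}$, and \eqref{ver} gives the stated formula. In particular, $F$ is exceptional.

Now let $f$ be exceptional. We may assume that it is not superminimal. For $r<m$ we have $b_r=0$, so $|\alpha_r|$ is constant by \eqref{tri}. Comparing \eqref{S4} with \eqref{toda}, we find inductively that $\Gamma_r=\gamma_r$ and that $h_r/\eta_{r+1}$ is constant, for all $r\leq m$. Consequently $r+1\in\Sigma$ whenever $p_r\neq0$ and $|\alpha_r|$ is constant. If $n$ is even, Lemma \ref{odd} shows that $p_r=0$ for all $r<m$.

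Let $n$ be odd and $f$ non-flat. Since $|\alpha_m|=1$, we have $\Sigma=d\mathbb Z$ with $d\geq2$ and $m+1=dk$. Moreover, $p_r=0$ unless $d$ divides $r+1$. In a coordinate with $\eta_d=1$, the functions $h_{jd-1}$ and $|p_{jd-1}|$ are constant, and hence so is $\alpha_{jd-1}$. Let $\sum w_\nu\delta_{\zeta_\nu}$ be the measure with Verblunsky coefficients $v_{j-1}=(-1)^{jd}\bar\alpha_{jd-1}$.

By \eqref{toda} and Proposition \ref{str}, the data
\[
h_r=\eta_{r+1}\ \ (r<d),\qquad p_r=0\ \ (r<d-1),\qquad p_{d-1}=(-1)^d\zeta_\nu
\]
define superconformal discs $g^\nu$ in $\Sp^{2d-1}$. Their sum $F$ is exceptional, and has the same metric and the same $\alpha_r$ as $f$. By \eqref{S3} it also has the same $h_r$. So, after a congruence, $f=F$ on a disc. By analyticity, the components of $f$ extend the $g^\nu$ to $M$.
\end{proof}

The case $d=2$ of the following is Lawson's conjecture \cite{L} for exceptional surfaces. For odd $n$, the two cases are the results of \cite{V2} and \cite{TV}.

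\begin{corollary}
Let $d\in\{2,3\}$. A non-flat exceptional surface in any sphere that satisfies $\Delta\log(1-K)=2dK$ is an orthogonal sum of superconformal surfaces in $\Sp^{2d-1}$.
\end{corollary}
\begin{proof}
By \eqref{toda} we have $\eta_d=(1-K)h_0^d$, and $\log\eta_d$ is harmonic. The $\gamma_j$ are then periodic, so the harmonic sequence does not terminate, and $\Sigma=d\mathbb Z$. Now apply Lemma \ref{odd} and the proof of Theorem \ref{exc}.
\end{proof}

\section{Compact surfaces}
For compact surfaces we use the description of minimal immersions by symmetric matrices, due to do Carmo and Wallach \cite{CW}.

\begin{theorem}\label{cpt}
For every compact substantial minimal surface $f:(M,ds^2)\to\Sp^n$, the set $\M(f)$ is finite. It has at most $(n+2)^{q(q+1)/2}$ elements, where $q$ is the multiplicity of the eigenvalue $2$ of $-\Delta$.
\end{theorem}

For a map $v$, let $v^{(1)},v^{(2)},\dots$ denote the sequence $v,\p v,\pb v,\p^2v,\pb^2v,\dots$

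\begin{lemma}\label{wr}
Assume that $f$ is not superminimal. If $v$ is a $\C^j$-valued solution of \eqref{eig} on a disc with linearly independent components, then $\det(v^{(1)},\dots,v^{(j)})\not\equiv0$.
\end{lemma}
\begin{proof}
Put $v_0=v$. Define $v_1,v_2,\dots$ by the first equation in \eqref{hs}, and $v_{-1},v_{-2},\dots$ by the second. By \eqref{toda}, both equations then hold for all indices. Generically, $v^{(1)},\dots,v^{(j)}$ have the same span as $j$ consecutive vectors $v_l$.

Let $v_a,\dots,v_b$ be a shortest string that is everywhere linearly dependent. On a smaller disc, both $v_a,\dots,v_{b-1}$ and $v_{a+1},\dots,v_b$ are bases of its span. The first basis shows that the span is invariant under $\p$, and the second that it is invariant under $\pb$. So it is a constant subspace. It contains every $v_l$, and in particular $v$. Hence $b-a=j$, and any $j$ consecutive vectors are generically independent.
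\end{proof}

\begin{proof}[Proof of Theorem \ref{cpt}]
If $f$ is superminimal, then $\M(f)$ is a point by Proposition \ref{str}. Otherwise, let the components of $u:M\to\R^q$ form a basis of the eigenspace. Every isometric minimal immersion has the form $Au$, and its congruence class is determined by $X=A^TA$. For a complex symmetric matrix $X$, define on a fixed coordinate disc the functions
\[
D_j(X)=\det\big(\langle Xu^{(a)},u^{(b)}\rangle\big)_{1\leq a,b\leq j},\qquad1\leq j\leq n+1 .
\]
For $X=A^TA$ these are Gram determinants of the derivatives of $Au$, namely
\[
D_{2r+1}=k_0^2\cdots k_{r-1}^2,\qquad D_{2r+2}=k_0^2\cdots k_{r-1}^2h_r .
\]
So they are the same for all members of $\M(f)$. Thus $\M(f)$ injects into the complex algebraic set $Z$ of symmetric matrices of rank at most $n+1$ that have the same functions $D_j$ as $f$.

Suppose that $Z$ is infinite. Then it is unbounded, and there are $X_l\in Z$ with $\|X_l\|\to\infty$ and $X_l/\|X_l\|\to Y\neq0$. By homogeneity, all $D_j(Y)$ vanish identically. Let $j\leq n+1$ be the rank of $Y$, and write $Y=B^*A$ with complex $j\times q$ matrices $A$ and $B$ of rank $j$. Then
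\[
D_j(Y)=\det(Au^{(1)},\dots,Au^{(j)})\,\overline{\det(Bu^{(1)},\dots,Bu^{(j)})},
\]
which is not identically zero by Lemma \ref{wr}. This contradiction shows that $Z$ is finite. It is defined in $\C^{q(q+1)/2}$ by equations of degree at most $n+2$, so B\'ezout's inequality gives the bound.
\end{proof}

\end{document}
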